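\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{p-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Restricted Eigenvalues of Heavy-Tailed Isotropic Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many independent rows an isotropic design in $\R^p$ needs in order to satisfy the restricted eigenvalue condition on an arbitrary set of Gaussian width $w$. For sub-Gaussian rows the answer is of order $w^2$. Recent counterexamples show that a small-ball condition does not yield this law, and they leave open what is needed to restore it. We prove that for isotropic small-ball designs whose marginals are sub-Gaussian up to a level $\tau\ge1$, the worst-case sample complexity is of order
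\[
w^2+w\sqrt{\frac{p}{\tau^2+\log(2+p/w^2)}},\qquad 2\le w\le\sqrt p .
\]
The upper and lower bounds match up to constants for all $p$, $w$ and $\tau$. The case $\tau=1$ involves no tail assumption beyond isotropy. The formula exhibits a phase transition: the Gaussian law holds if and only if $\tau$ is at least of order $\sqrt p/w$. We also treat moment and sub-Weibull conditions. For sub-exponential marginals and sets of bounded width, the sample complexity is of exact order $p^{1/4}$. This last result uses a new bound for sums of independent random vectors.
\end{abstract}

\noindent\textbf{Keywords:} Restricted eigenvalue, small-ball condition, Gaussian width, generic chaining, heavy tails.

\section{Introduction}

High-dimensional estimation is concerned with recovering a structured parameter from fewer observations than it has coordinates. The guarantees for the Lasso and the Dantzig selector \citep{BRT09}, for regularized $M$-estimators \citep{NRWY12} and for convex signal recovery \citep[e.g.][]{CRPW12,Tropp15} all rely on one property of the design: it must be well conditioned on the set of directions that the regularizer cannot rule out.

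Let $X_1,\ldots,X_n$ be independent copies of a random vector $X\in\R^p$, and let $A$ be a non-empty subset of the unit sphere $\Sp$. The restricted eigenvalue (RE) of the design on $A$ and the Gaussian width of $A$ are
\[
\Lambda_n(A)=\inf_{u\in A}\frac1n\sum_{i=1}^n\ip{X_i}{u}^2
\qquad\text{and}\qquad
w(A)=\E\sup_{u\in A}\ip gu,\quad g\sim\mathcal N(0,I_p).
\]
If $X$ is isotropic and sub-Gaussian, then $\Lambda_n(A)$ is bounded away from zero with high probability once $n$ exceeds a constant multiple of $1+w(A)^2$.

\citet{BCS15} asked whether the same sample size suffices for heavy-tailed designs that satisfy a small-ball condition. \citet{Zhao26} and \citet{FXZT26} answered this in the negative, the latter even for isotropic designs. Both papers close by asking for the minimal conditions under which the Gaussian law is restored, and \citet{Zhao26} singles out isotropic designs that are not sub-Gaussian. In this paper we find the worst-case sample complexity of isotropic small-ball designs. We then find exactly how far into the tails the marginals must be sub-Gaussian for the Gaussian law to be guaranteed.

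\subsection{Literature review}

For light tails, the sample size $w(A)^2$ goes back to \citet{Gordon88} in the Gaussian case, and to \citet{KM05} and \citet{MPT07} in the sub-Gaussian case. For sub-exponential designs, \citet{SBR15} work with an exponential width, and \citet{GK22} work with mixed-tail chaining functionals.

For heavy tails, the small-ball method \citep{Mendelson15,KoM15,Tropp15} bounds $\Lambda_n(A)$ from below in terms of a Rademacher average that depends on the law of $X$. It also shows that a constant multiple of $p$ rows suffices for every set $A$. More is known for particular sets. For sparse recovery, \citet{LM17} show that about $\log p$ sub-Gaussian moments give the Gaussian sample size, and that nearly as many are needed.

For general sets and isotropic designs, the closest work is \citet{FXZT26}. From a whitened frame of $p^4$ random sign vectors they construct, for $k\lesssim p/\log p$, a descent cone of width $O(k\sqrt{\log (p)/p})$ on which $\Lambda_k=0$. This gives a lower bound of order $w\sqrt{p/\log p}$. Their upper bound is the affine dimension of $A$ times its squared radius. That bound is sharp on their examples, but it can be of order $p$ for a set of bounded width. As far as we know, $O(p)$ was the best upper bound stated in terms of $p$ and $w$. For bounded $w$, the answer was thus only known to lie between $\sqrt{p/\log p}$ and $p$.

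\subsection{Main contributions}

Firstly, we show that under isotropy the tails of the marginals matter only up to a level of order $\sqrt{1+p/n}$. The sub-Gaussian sample size bound remains valid when the sub-Gaussian constant is computed after truncation at this level; see Theorem~\ref{thm:general}.

Secondly, we determine the sample complexity on a scale of classes that runs from isotropy alone ($\tau=1$) to sub-Gaussian designs ($\tau\to\infty$). Theorem~\ref{thm:main} shows that it is of order
\[
w^2+w\sqrt{p/\{\tau^2+\log(2+p/w^2)\}} .
\]
\begin{itemize}
\item When $\tau^2\lesssim\log(2+p/w^2)$, the order is $w\sqrt{p/\log(2+p/w^2)}$. Up to the logarithm, this is the geometric mean of $w^2$ and $p$. In particular, the examples of \citet{FXZT26} are worst possible for $w\le p^{1/2-\epsilon}$.
\item When $\log(2+p/w^2)\lesssim\tau^2\lesssim p/w^2$, the order is $w\sqrt p/\tau$.
\item When $\tau^2\gtrsim p/w^2$, and only then, the order is $w^2$.
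\end{itemize}

Lastly, we study moment and sub-Weibull conditions. For the latter, Theorem~\ref{thm:general} does not give the right power of $p$. We obtain the right power from a new comparison between a sum of independent vectors and a Gaussian vector; see Proposition~\ref{prop:sum}. The bounds for these two extensions match on part of the parameter range only, as specified in Section~\ref{sec:ext}.

Section~\ref{sec:background} reviews descent cones and generic chaining. Section~\ref{sec:main} states the results, and Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendices.

\subsection*{Notation}

We write $|\cdot|$ for the Euclidean norm and for the cardinality of a finite set, and we set $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. For a real random variable $\xi$, let
\[
\|\xi\|_m=(\E|\xi|^m)^{1/m}\qquad\text{and}\qquad\|\xi\|_{\psi_2}=\inf\{K>0:\E\exp(\xi^2/K^2)\le2\}.
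\]
The letters $c$ and $C$ denote positive absolute constants whose values may change from line to line. Constants with subscripts are absolute and fixed. We write $a\lesssim b$ if $a$ is at most $b$ times a constant that depends only on the parameters $\kappa,\beta,L,\alpha$ introduced below, and $a\asymp b$ if $a\lesssim b\lesssim a$. The symbols $\varepsilon,\varepsilon_1,\varepsilon_2,\ldots$ denote independent random signs, independent of everything else.

\section{Background}\label{sec:background}

\subsection{Descent cones and recovery}

The descent cone of a norm $\mathcal R$ at $\theta^*\in\R^p$ is
\[
\mathcal D(\mathcal R,\theta^*)=\{h:\mathcal R(\theta^*+sh)\le\mathcal R(\theta^*)\text{ for some }s>0\}.
\]
Let $A=\mathcal D(\mathcal R,\theta^*)\cap\Sp$. Suppose that $\theta^*$ satisfies the constraint $n^{-1}\sum_i(y_i-\ip{X_i}{\theta})^2\le\eta^2$, and that $\widehat\theta$ minimizes $\mathcal R$ under this constraint. Then $|\widehat\theta-\theta^*|\le2\eta/\sqrt{\Lambda_n(A)}$ \citep{CRPW12}. Conversely, if some $u\in A$ is orthogonal to all the rows, then $\theta^*$ is not the unique minimizer even for noiseless data. Our upper and lower bounds therefore translate directly into statements about convex recovery.

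\subsection{Gaussian width and generic chaining}

We use the majorizing measure theorem \citep{Talagrand87,Talagrand21} in the following form. For every bounded non-empty $A\subset\R^p$ there are sets $A_0\subset A_1\subset\cdots\subset A$, with $|A_0|=1$ and $|A_k|\le2^{2^k}$, such that
\begin{equation}\label{eq:mm}
\sup_{u\in A}\sum_{k\ge0}2^{k/2}d_k(u)\le C_*\,w(A),\qquad\text{where } d_k(u)=\min_{v\in A_k}|u-v| .
\end{equation}
Let $\pi_k(u)$ be a point of $A_k$ nearest to $u$. The sequence $d_k(u)$ decreases to zero, and
\begin{equation}\label{eq:link}
|\pi_{k+1}(u)-\pi_k(u)|\le2d_k(u).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Model assumptions}

\begin{assume}[Design]\label{as:design}
\
\begin{itemize}
\item[(a)] The vector $X$ is isotropic, i.e.\ $\E XX^\top=I_p$.
\item[(b)] There are $\kappa>0$ and $\beta\in(0,1]$ such that $\PP(|\ip Xu|\ge\kappa)\ge\beta$ for all $u\in\Sp$.
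\end{itemize}
\end{assume}

Assumption~\ref{as:design}(b) is the small-ball condition. The coordinates of $X$ may be dependent, and no moment beyond the second is required. We measure tails by the truncated sub-Gaussian constant
\[
K_X(t)=\sup_{u\in\Sp}\big\|\,|\ip Xu|\wedge t\,\big\|_{\psi_2},\qquad t>0 .
\]
It is non-decreasing in $t$ and at most $t/\sqrt{\log2}$.

\begin{assume}[Tails]\label{as:tail}
There are $\tau\ge1$ and $L\ge2$ such that $K_X(\tau)\le L$.
\end{assume}

Up to the value of the constant, Assumption~\ref{as:tail} says that $\PP(|\ip Xu|>s)\le2\exp(-s^2/L^2)$ for $s<\tau$. It holds automatically when $\tau=1$, and it becomes the sub-Gaussian condition as $\tau\to\infty$. Let $\mathcal P_\tau$ be the class of laws on $\R^p$ that satisfy Assumptions~\ref{as:design} and \ref{as:tail} with given $\kappa$, $\beta$ and $L$.

\subsection{Theoretical guarantees}

\begin{definition}[Sample complexity]
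For a class $\mathcal P$ of laws on $\R^p$, let $N(\mathcal P,w)$ be the smallest integer $n_0$ such that
\[
\PP\{\Lambda_n(A)\ge\kappa^2\beta/4\}\ge1/2
\]
for all $n\ge n_0$, all laws in $\mathcal P$ and all $A\subset\Sp$ with $w(A)\le w$.
\end{definition}

In statements about $N$ we take $\kappa\le1/3$, $\beta\le1/8$ and $L\ge L_0$, where $L_0\ge 2$ is an absolute constant. These restrictions are used only for the lower bounds.

\begin{theorem}\label{thm:main}
For all $p$, all $\tau\ge1$ and all $2\le w\le\sqrt p$, it holds that
\begin{equation}\label{eq:main}
N(\mathcal P_\tau,w)\asymp w^2+w\sqrt{\frac{p}{\tau^2+\log(2+p/w^2)}} .
\end{equation}
In particular, under Assumption~\ref{as:design} alone the sample complexity is of order $w\sqrt{p/\log(2+p/w^2)}$.
\end{theorem}

The numbers $1/2$ and $\kappa^2\beta/4$ in the definition play no special role. Above the threshold \eqref{eq:main} the failure probability is exponentially small in $n$. Below it, there are examples with $\Lambda_n(A)=0$ for every realization of the sample.

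\begin{remark}[Phase transition]
Since $\tau\ge1$ and $\log(2+y)=o(y)$ as $y\to\infty$, Theorem~\ref{thm:main} shows that $N(\mathcal P_\tau,w)\lesssim w^2$ if and only if $\tau\gtrsim\sqrt p/w$. Narrower sets therefore require more control of the tails. If $w^2$ is proportional to $p$, isotropy and the small-ball condition are enough. If $w$ is bounded, the marginals must be sub-Gaussian up to the order $\sqrt p$.
\end{remark}

\subsubsection*{Upper bounds}

The upper bound in Theorem~\ref{thm:main} follows from a result that applies to each design separately.

\begin{theorem}\label{thm:general}
Suppose that Assumption~\ref{as:design} holds. Let $A\subset\Sp$ and $\tau_n=600\beta^{-1}\sqrt{1+p/n}$. If
\begin{equation}\label{eq:cond}
n\ge\left(\frac{120\,C_*}{\kappa\beta}\right)^2K_X(\tau_n)^2\,w(A)^2,
\end{equation}
then $\Lambda_n(A)\ge\kappa^2\beta/4$ with probability at least $1-3\exp(-\beta^2n/20000)$.
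\end{theorem}

\begin{remark}[Stopped chaining]
The proof follows each direction $u$ along its chain $\pi_k(u)$ and stops when the remaining distance falls below $\kappa/\tau_n$. The remainder is controlled by the trace of $\E XX^\top$. Each earlier link is measured at a scale of at least $\kappa/\tau_n$, so it involves the marginals only up to the level $\tau_n$. Chaining an empirical norm from an entropy level of order $n$ goes back to \citet{KM05} and \citet{MPT07}. Combining a net with a symmetrized remainder is also a known device \citep[e.g.][]{PV14,Mendelson21}. The stopping rule lets us use both at once.

The proof needs the small-ball condition only on $A$. It also remains valid if $\E XX^\top\preceq I_p$, with $p$ replaced by $\E|X|^2$ in the definition of $\tau_n$.
\end{remark}

\subsubsection*{Lower bounds}

All our lower bounds come from one family of designs. The whitened sign frame and its kernel vectors are due to \citet[Lemma 6 and Theorem 7]{FXZT26}, who use $M=p^4$ vectors. We need every $M$ from a multiple of $p$ upwards, together with the tail bound \eqref{eq:frametail}, so we give a complete proof.

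\begin{proposition}\label{prop:lower}
There are absolute constants $C_0\ge8$, $C_1\ge1$ and $c_0>0$ with the following property. For all integers $p\ge4$ and $M\ge C_0p$, there is a symmetric random vector $X$ that satisfies Assumption~\ref{as:design} with $(\kappa,\beta)=(1/3,1/8)$, has $|X|\le\sqrt{2p}$, and obeys
\begin{equation}\label{eq:frametail}
\PP(|\ip Xu|>s)\le\exp(1-s^2/C_1^2)\vee\frac{8p}{Ms^2},\qquad u\in\Sp,\ s>0 .
\end{equation}
Moreover, for every $w\in[2,\sqrt p]$ there is a set $A\subset\Sp$ with $w(A)\le w$ such that $\Lambda_n(A)=0$ for every realization of the sample, whenever
\begin{equation}\label{eq:framen}
n\le c_0\left\{w^2+w\sqrt{\frac{p}{\log(eM/w^2)}}\right\}.
\end{equation}
If the second term in \eqref{eq:framen} exceeds a sufficiently large absolute multiple of the first, then $A$ is the spherical section of a descent cone of a norm.
\end{proposition}

\subsection{Extension to moment and sub-Weibull conditions}\label{sec:ext}

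For $q\ge3$ and $0<\alpha\le1$, consider the laws that satisfy Assumption~\ref{as:design} and, for all $u\in\Sp$,
\begin{align*}
\mathcal M_q:&\qquad\|\ip Xu\|_m\le L\sqrt m\quad\text{for }2\le m\le q,\\
\mathcal W_\alpha:&\qquad\|\ip Xu\|_m\le Lm^{1/\alpha}\quad\text{for all }m\ge2 .
\end{align*}
The class $\mathcal W_1$ consists of designs with sub-exponential marginals.

\begin{theorem}\label{thm:ext}
For all $2\le w\le\sqrt p$, $q\ge3$ and $0<\alpha\le1$, it holds that
\begin{align}
w^2+w\sqrt{\frac{p}{q\log p}}&\lesssim N(\mathcal M_q,w)\lesssim w^2+w\sqrt{\frac{p}{q\log\{2+p/(qw^2)\}}},\label{eq:Mq}\\
w^2+w\,p^{(2-\alpha)/4}&\lesssim N(\mathcal W_\alpha,w)\lesssim w^2+w^{3/2}p^{(2-\alpha)/4}.\label{eq:Wa}
\end{align}
\end{theorem}

The two sides of \eqref{eq:Mq} match when $qw^2\le p^{1-\epsilon}$ for a fixed $\epsilon>0$, and when $qw^2\ge p$. They never differ by more than a factor of order $\sqrt{\log p}$. Up to a logarithm, the Gaussian law over all sets of width $w$ therefore requires $p/w^2$ sub-Gaussian moments. For sparse recovery, by contrast, $\log p$ moments suffice \citep{LM17}.

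The two sides of \eqref{eq:Wa} match when $w$ is bounded. In particular $N(\mathcal W_1,2)\asymp p^{1/4}$, so no bound of order $w^2\,\mathrm{polylog}(p)$ can follow from isotropy and sub-exponential marginals alone. For this class $K_X(t)^2\lesssim t$, and Theorem~\ref{thm:general} gives only $p^{1/3}$. The improvement comes from the next inequality.

\begin{proposition}\label{prop:sum}
Let $Y_1,\ldots,Y_n$ be independent random vectors in $\R^p$. Suppose that, for some $R,\sigma,b>0$ and all $i$, we have $|Y_i|\le R$ and
\[
\E\exp\ip{Y_i}{v}\le\exp(\sigma^2|v|^2/2)\qquad\text{whenever }|v|\le1/b .
\]
Then, for every bounded non-empty $A\subset\R^p$,
\[
\E\sup_{u\in A}\Big\langle\sum_{i=1}^nY_i,u\Big\rangle\le C\big\{\sigma\sqrt n+\sqrt{bR}+(\sigma bRn)^{1/3}\big\}\,w(A).
\]
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

We have determined, up to constants, the number of isotropic small-ball measurements needed for the restricted eigenvalue condition on sets of a given Gaussian width. We have also identified $\sqrt p/w$ as the level up to which sub-Gaussian tails must be assumed in order to guarantee the Gaussian sample size. These are worst-case statements, and a particular set or design may need fewer rows.

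Two gaps remain in Theorem~\ref{thm:ext}. For $\mathcal M_q$ there is a factor of at most $\sqrt{\log p}$ when $qw^2$ is close to $p$. For $\mathcal W_\alpha$ there is a factor of at most $\sqrt w$, so the dependence on a growing width is not settled here.

\appendix
\section*{Appendices}

Appendix~\ref{app:upper} proves Theorem~\ref{thm:general} and the upper bounds in Theorems~\ref{thm:main} and \ref{thm:ext}. Appendix~\ref{app:dev} proves Proposition~\ref{prop:sum}, and Appendix~\ref{app:lower} proves the lower bounds. The standard facts (F1)--(F6) used along the way are stated in Appendix~\ref{app:facts}.

\section{Proofs of the upper bounds}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
The claim is empty unless $\beta^2n\ge20000$, so we assume this. Put
\[
\phi(s)=|s|\wedge\kappa,\qquad\rho(t)=\Big\{\frac1n\sum_{i=1}^n\phi(\ip{X_i}t)^2\Big\}^{1/2},\qquad r=\kappa/\tau_n,\qquad K=K_X(\tau_n).
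\]
The function $\phi$ is even and subadditive. By Minkowski's inequality, so is $\rho$. Since $\Lambda_n(A)\ge\inf_{u\in A}\rho(u)^2$, it suffices to show that $\rho\ge\kappa\sqrt\beta/2$ on $A$. Take the sets $A_k$ from \eqref{eq:mm}, and let $k_0\ge0$ be the integer with
\[
\beta n/32<2^{k_0}\le\beta n/16 .
\]

\noindent\textbf{Step 1.} Fix $v\in A_{k_0}$. By Assumption~\ref{as:design}(b) and the Chernoff bound, the probability that fewer than $\beta n/2$ indices satisfy $|\ip{X_i}v|\ge\kappa$ is at most $e^{-\beta n/8}$. Also $|A_{k_0}|\le e^{\beta n/16}$. Hence, with probability at least $1-e^{-\beta n/16}$,
\begin{equation}\label{eq:s1}
\rho(v)\ge\kappa\sqrt{\beta/2}\qquad\text{for all }v\in A_{k_0}.
\end{equation}

\noindent\textbf{Step 2.} Let $U=\sup_{|t|\le r}n^{-1}\sum_i\phi(\ip{X_i}t)$. Isotropy gives $\E\phi(\ip Xt)\le|t|$ and $\E|\sum_i\varepsilon_iX_i|\le\sqrt{np}$. By (F1),
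\[
\E U\le r+2r\sqrt{p/n}\le3r\sqrt{1+p/n}=\kappa\beta/200 .
\]
Changing one row changes $U$ by at most $\kappa/n$. By (F2), $U\le\kappa\beta/100$ with probability at least $1-\exp(-\beta^2n/20000)$. Since $\phi^2\le\kappa\phi$, on this event
\begin{equation}\label{eq:s2}
\rho(t)\le\kappa\sqrt\beta/10\qquad\text{for all }|t|\le r .
\end{equation}

\noindent\textbf{Step 3.} Fix $t\ne0$ and let $s=|t|\vee r$. Since $\kappa=r\tau_n\le s\tau_n$,
\[
\phi(\ip Xt)\le s\,\big(|\ip X{t/|t|}|\wedge\tau_n\big).
\]
It follows that $\E\exp\{n\rho(t)^2/(sK)^2\}\le2^n$. By Markov's inequality, for every $k\ge0$,
\[
\PP\big\{n\rho(t)^2>(sK)^2(n+3\cdot2^k)\big\}\le(2/e)^ne^{-3\cdot2^k}.
\]
There are at most $2^{3\cdot2^k}$ pairs in $A_k\times A_{k+1}$, and $\sum_{k\ge0}(2/e)^{3\cdot2^k}<1$. For $k\ge k_0$ we also have $n+3\cdot2^k\le36\cdot2^k/\beta$. Therefore, with probability at least $1-(2/e)^n$,
\begin{equation}\label{eq:s3}
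\rho(v'-v)\le\frac{6K2^{k/2}}{\sqrt{\beta n}}\,(|v'-v|\vee r)\qquad\text{for all }k\ge k_0,\ v\in A_k,\ v'\in A_{k+1}.
\end{equation}

\noindent\textbf{Step 4.} The three events hold together with the probability claimed in the theorem. Assume that they hold. Fix $u\in A$, and let $k_1$ be the first $k\ge k_0$ with $d_k(u)\le r$. For $k_0\le k<k_1$ we have $r<d_k(u)$, so \eqref{eq:link} gives
\[
|\pi_{k+1}(u)-\pi_k(u)|\vee r\le2d_k(u).
\]
Consequently,
\begin{align*}
\rho\big(u-\pi_{k_0}(u)\big)&\le\rho\big(u-\pi_{k_1}(u)\big)+\sum_{k_0\le k<k_1}\rho\big(\pi_{k+1}(u)-\pi_k(u)\big)\\
&\le\frac{\kappa\sqrt\beta}{10}+\frac{12KC_*w(A)}{\sqrt{\beta n}}\le\frac{\kappa\sqrt\beta}5,
\end{align*}
where the second inequality uses \eqref{eq:s2}, \eqref{eq:s3} and \eqref{eq:mm}, and the third uses \eqref{eq:cond}. Together with \eqref{eq:s1}, this yields $\rho(u)\ge(2^{-1/2}-1/5)\kappa\sqrt\beta\ge\kappa\sqrt\beta/2$.
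\end{proof}

\subsection{Proofs of the upper bounds in Theorems~\ref{thm:main} and \ref{thm:ext}}

We first estimate $K_X$ and then solve \eqref{eq:cond} for $n$.

\begin{lemma}\label{lem:K}
\
\begin{itemize}
\item[(a)] For all $t,\tau>0$, it holds that $K_X(t)\le(1\vee t/\tau)K_X(\tau)$.
\item[(b)] Let $q\ge2$ and $L\ge1$. If $\|\ip Xu\|_m\le L\sqrt m$ for all $u\in\Sp$ and $2\le m\le q$, then
\[
K_X(t)^2\le CL^2\Big\{1+\frac{t^2/q}{\log(2+t^2/q)}\Big\},\qquad t>0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $x\wedge t\le(1\vee t/\tau)(x\wedge\tau)$ for $x\ge0$.

For part (b), let $\xi=|\ip Xu|\wedge t$ and $y=t^2/q$. By (F6) it suffices to bound $\|\xi\|_m^2/m$ for $m\ge2$. This ratio is at most $L^2$ if $m\le q$. If $m>q$, put $x=q/m\in(0,1)$. Then $\E\xi^m\le t^{m-q}(L\sqrt q)^q$, and so
\[
\|\xi\|_m^2/m\le L^2xy^{1-x}.
\]
For $y\le e$ this is at most $eL^2$. For $y>e$ we have $xy^{-x}\le1/\log y\le2/\log(2+y)$.
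\end{proof}

\begin{lemma}\label{lem:solve}
Let $P,w>0$, $h\ge0$ and $\lambda\ge1$. Put $H=h+\log(2+P/w^2)$ and $n_1=w\sqrt{P/H}$. If $n\ge\lambda(w^2+n_1)$, then
\[
w^2\Big\{1+\frac{P/n}{h+\log(2+P/n)}\Big\}\le\frac{3n}\lambda .
\]
\end{lemma}

\begin{proof}
The function $G(x)=x\{h+\log(2+P/x)\}$ is increasing on $(0,\infty)$. Since $H\ge\log2$ and $(P/n_1)^2=PH/w^2$,
\[
(2+P/n_1)^3\ge2(4+PH/w^2)\ge2+P/w^2 .
\]
Hence $G(n)\ge G(n_1)\ge n_1H/3$. The left-hand side of the claim equals $w^2+w^2P/G(n)$, which is at most $w^2+3n_1\le3n/\lambda$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
By isotropy, Lemma~\ref{lem:K}(b) applies with $q=2$ and constant $1$. We take the smaller of this bound and the bound in Lemma~\ref{lem:K}(a). Since $2p/n\le\tau_n^2\lesssim1+p/n$,
\[
K_X(\tau_n)^2\lesssim1+\frac{p/n}{\tau^2+\log(2+p/n)} .
\]
Apply Lemma~\ref{lem:solve} with $P=p$ and $h=\tau^2$. It shows that \eqref{eq:cond} holds for all $A$ with $w(A)\le w$, once $n$ is at least a large multiple of the right-hand side of \eqref{eq:main}. Since $w\ge2$, a large multiple also makes the failure probability in Theorem~\ref{thm:general} at most $1/2$.
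\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:Mq}]
Let $P=p/q$, so that $P/n\le\tau_n^2/q\lesssim1+P/n$. Lemma~\ref{lem:K}(b) gives
\[
K_X(\tau_n)^2\lesssim1+\frac{P/n}{\log(2+P/n)}.
\]
We conclude in the same way, using Lemma~\ref{lem:solve} with $h=0$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:Wa}]
\textbf{Step 1.} Let $R^2=8p/\beta$ and $Y_i=\varepsilon_iX_i\mathbf 1\{|X_i|\le R\}$. These vectors are symmetric, and $|\ip{Y_i}u|\le|\ip{X_i}u|$. Markov's inequality gives $\PP(|X|>R)\le\beta/8$, so
\[
\PP(|\ip{Y_1}u|\ge\kappa)\ge7\beta/8,\qquad u\in\Sp.
\]
Fix $u\in\Sp$ and write $\xi=\ip{Y_1}u$. By (F6), $\E\exp(|\xi|^\alpha/B)\le2$ for some $B=B(\alpha,L)$. Put $b=2BR^{1-\alpha}$. If $|\lambda|\le1/b$, then $|\lambda\xi|\le|\xi|^\alpha/(2B)$, because $|\xi|\le R$ and $\alpha\le1$. Hence
\[
\E e^{\lambda\xi}\le1+\frac{\lambda^2}2\E\big(\xi^2e^{|\lambda\xi|}\big)\le1+\frac{\lambda^2}2(2\E\xi^4)^{1/2}\le e^{\sigma^2\lambda^2/2}
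\]
for some $\sigma=\sigma(\alpha,L)$. Let $D=p^{(2-\alpha)/4}$, so that $bR\asymp D^2$. Proposition~\ref{prop:sum} gives
\[
\E\sup_{u\in A}\Big\langle\sum_iY_i,u\Big\rangle\lesssim\big\{\sqrt n+D+(nD^2)^{1/3}\big\}\,w .
\]
The expectation is thus at most $\kappa\beta n/8$ once $n$ is at least a large multiple of $w^2+Dw^{3/2}$.

\medskip
\noindent\textbf{Step 2.} The function $f(s)=s^2\wedge\kappa^2$ is $2\kappa$-Lipschitz, and $\E f(\ip{Y_1}u)\ge7\kappa^2\beta/8$ for $u\in A$. Let
\[
\Delta=\sup_{u\in A}\Big\{\E f(\ip{Y_1}u)-\frac1n\sum_if(\ip{Y_i}u)\Big\}.
\]
By (F1), the symmetry of the $Y_i$ and Step 1, we have $\E\Delta\le\kappa^2\beta/2$. By (F2), $\Delta\le5\kappa^2\beta/8$ with probability at least $1-\exp(-\beta^2n/32)$. On this event $\Lambda_n(A)\ge\kappa^2\beta/4$.
\end{proof}

\section{Deviation bounds}\label{app:dev}

Throughout this appendix the assumptions of Proposition~\ref{prop:sum} hold, and $S=\sum_{i=1}^nY_i$. The first bound in the next lemma is the entropy bound on selection bias \citep[cf.][]{RZ16}. The second applies that bound to the information carried by a single summand. Information about single observations is also used, for generalization bounds, by \citet{BZV20}.

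\begin{lemma}\label{lem:info}
Let $W$ be a function of $(Y_1,\ldots,Y_n)$ that takes finitely many values and has Shannon entropy at most $m$. For every event $\mathcal E$, it holds that
\begin{align}
\E\big\{|\E(S\mid W)|\,\mathbf 1_{\mathcal E}\big\}&\le\sigma\sqrt{2n\,\PP(\mathcal E)\,m}+2bm,\label{eq:i1}\\
\E\big\{|\E(S\mid W)|\,\mathbf 1_{\mathcal E}\big\}&\le\sqrt{2bR\,\PP(\mathcal E)\,m}+(\sigma Rn)^{1/2}(2m)^{1/4}.\label{eq:i2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu_a=\PP(W=a)$ and $s_a=\E(S\mid W=a)$, where $a$ ranges over the values with $\mu_a>0$. Define the increasing concave function
\[
F(x)=\sigma\sqrt{2nx}+2bx,\qquad x\ge0.
\]

\noindent\textbf{Step 1.} We claim that every probability vector $\nu=(\nu_a)$ satisfies
\begin{equation}\label{eq:transport}
\Big|\sum_a\nu_as_a\Big|\le F\big(\mathrm{KL}(\nu\|\mu)\big).
\end{equation}
Write $x=\mathrm{KL}(\nu\|\mu)$. The measure with density $\nu_W/\mu_W$ with respect to $\PP$ has relative entropy $x$, and under it $S$ has mean $\sum_a\nu_as_a$. By the Donsker--Varadhan inequality, for $\theta\in\Sp$ and $0<\lambda\le1/b$,
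\[
\Big\langle\sum_a\nu_as_a,\theta\Big\rangle\le\frac{x+\log\E e^{\lambda\ip S\theta}}\lambda\le\frac x\lambda+\frac{n\sigma^2\lambda}2 .
\]
The choice $\lambda=\sqrt{2x/(n\sigma^2)}\wedge b^{-1}$ gives \eqref{eq:transport}. If $x=0$, let $\lambda\downarrow0$ instead; this case also shows that $\E S=0$.

\medskip
\noindent\textbf{Step 2.} Taking $\nu$ to be a point mass gives $|s_a|\le F(\log(1/\mu_a))$. Since $\E\log(1/\mu_W)\le m$, the Cauchy--Schwarz inequality yields \eqref{eq:i1}.

\medskip
\noindent\textbf{Step 3.} We have
\[
\E|s_W|^2=\E\ip S{s_W}=\sum_{i=1}^n\E\big\langle Y_i,\E(s_W\mid Y_i)\big\rangle\le R\sum_{i=1}^n\E\big|\E(s_W\mid Y_i)\big| .
\]
Apply \eqref{eq:transport} with $\nu$ equal to the conditional law of $W$ given $Y_i$. The expectation of $\mathrm{KL}(\nu\|\mu)$ is then the mutual information $I(Y_i;W)$. By Jensen's inequality,
\[
\E|\E(s_W\mid Y_i)|\le F\big(I(Y_i;W)\big).
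\]
The $Y_i$ are independent, so $\sum_iI(Y_i;W)\le I(Y_1,\ldots,Y_n;W)\le m$. Using concavity once more,
\[
\E|s_W|^2\le RnF(m/n)=\sigma Rn\sqrt{2m}+2bRm .
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:i2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
\textbf{Step 1.} Take the sets $A_k$ from \eqref{eq:mm}. Let $V_k$ consist of $0$ and the unit vectors $(v'-v)/|v'-v|$ with $v\in A_k$, $v'\in A_{k+1}$ and $v\ne v'$. Then $|V_k|\le2^{3\cdot2^k}$. Put
\[
\zeta=\sup_{k\ge0}\max_{v\in V_k}2^{-k/2}\ip Sv\ge0 .
\]
For $u\in A$, \eqref{eq:link} and \eqref{eq:mm} give
\[
\ip S{u-\pi_0(u)}=\sum_{k\ge0}\ip S{\pi_{k+1}(u)-\pi_k(u)}\le2C_*\,\zeta\,w(A).
\]
The point $\pi_0(u)$ does not depend on $u$, and $\E S=0$. It therefore suffices to bound $\E\zeta$. By monotone convergence we may restrict $k$ to a finite range, provided that the bound does not depend on the range.

\medskip
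\noindent\textbf{Step 2.} Let $(k^*,v^*)$ attain the maximum that defines $\zeta$, with ties broken in a fixed order. Let $\mathcal E_k=\{k^*=k\}$ and $P_k=\PP(\mathcal E_k)$. Let $W_k$ equal $v^*$ on $\mathcal E_k$, and a dummy symbol otherwise. The entropy of $W_k$ is at most
\[
\log2+P_k\log|V_k|\le m_k,\qquad\text{where } m_k=1+3P_k2^k\le4\cdot2^k .
\]
Since $v^*\mathbf 1_{\mathcal E_k}$ is a function of $W_k$,
\[
\E\zeta=\sum_k2^{-k/2}\,\E\{\ip S{v^*}\mathbf 1_{\mathcal E_k}\}\le\sum_k2^{-k/2}\,\E\{|\E(S\mid W_k)|\,\mathbf 1_{\mathcal E_k}\}.
\]

\noindent\textbf{Step 3.} Bound each term by the smaller of \eqref{eq:i1} and \eqref{eq:i2}. This gives
\[
\E\zeta\le\big(\sigma\sqrt{2n}+\sqrt{2bR}\big)\sum_k2^{-k/2}\sqrt{P_km_k}+\sum_k\min\big\{8b\,2^{k/2},\ 2(\sigma Rn)^{1/2}2^{-k/4}\big\}.
\]
The first sum is at most $\sum_k(2^{-k/2}+\sqrt3P_k)\le6$. The terms of the second sum decay geometrically on both sides of the real value of $k$ at which the two expressions agree. Their common value there is a constant times $b^{1/3}(\sigma Rn)^{1/3}$. The second sum is thus at most $C(\sigma bRn)^{1/3}$, which completes the proof.
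\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
\textbf{Step 1.} Let $z_1,\ldots,z_M$ be independent and uniform on $\{-1,1\}^p$, and let $\Sigma=M^{-1}\sum_jz_jz_j^\top$. We claim that, if $C_0$ and $C_2$ are large enough, the following hold together with positive probability.
\begin{itemize}
\item[(i)] $I_p/2\preceq\Sigma\preceq2I_p$.
\item[(ii)] For every $J\subset\{1,\ldots,M\}$ with $k=|J|\ge1$, and every $a\in\R^J$,
\[
\Big|\,\big|\textstyle\sum_{j\in J}a_jz_j\big|-\sqrt p\,|a|\,\Big|\le C_2\sqrt{k\log(eM/k)}\,|a| .
\]
\item[(iii)] For every $v\in\Sp$, at least $M/8$ indices $j$ satisfy $|\ip{z_j}v|\ge1/2$.
\end{itemize}
By (F3) with $t=2$, property (i) fails with probability at most $2e^{-4}$.

For (ii), apply (F3) to the $p\times k$ matrix with columns $z_j$, $j\in J$, taking $t^2=4k\log(eM/k)$. There are at most $(eM/k)^k$ sets of size $k$, so (ii) fails with probability at most $2\sum_{k\ge1}e^{-3k}<1/8$.

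For (iii), note that $\E\ip{z_1}v^4\le3$. The Paley--Zygmund inequality gives $\PP(|\ip{z_1}v|\ge1/2)\ge3/16$. The set $\{z:|\ip zv|\ge1/2\}$ is a disjoint union of two half-spaces. By (F4) and Markov's inequality, (iii) fails with probability at most $1/4$.

This proves the claim. We fix a realization with all three properties.

\medskip
\noindent\textbf{Step 2.} Put $x_j=\Sigma^{-1/2}z_j$, and let $X=\varepsilon x_I$ with $I$ uniform on $\{1,\ldots,M\}$. Then $X$ is symmetric and isotropic, and $|X|\le\sqrt{2p}$ by (i). For $u\in\Sp$ we have $\ip{x_j}u=\ip{z_j}{v}$, where $v=\Sigma^{-1/2}u$ satisfies $2^{-1/2}\le|v|\le2^{1/2}$. Since $1/(2\sqrt2)>1/3$, property (iii) gives Assumption~\ref{as:design}(b).

To prove \eqref{eq:frametail}, let $J=\{j:|\ip{x_j}u|>s\}$, and suppose that $k=|J|\ge1$. The upper bound in (ii) is a bound on an operator norm, so it also holds for the transposed matrix. Therefore
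\[
ks^2\le\sum_{j\in J}\ip{z_j}v^2\le4p+4C_2^2k\log(eM/k).
\]
It follows that $ks^2\le8p$ or $s^2\le8C_2^2\log(eM/k)$. This is \eqref{eq:frametail} with $C_1^2=8C_2^2$.

\medskip
\noindent\textbf{Step 3.} Let $H=\log(eM/w^2)\ge1$. Let $c_1\in(0,1)$ be a small absolute constant, and set $c_0=c_1/4$.

Suppose first that $c_1\sqrt{p/H}\le w$. Then \eqref{eq:framen} implies $n\le w^2/2<\lfloor w^2\rfloor$. Take $A$ to be the unit sphere of a subspace of dimension $\lfloor w^2\rfloor$. Its width is at most $w$, and it contains a vector orthogonal to any $n$ given rows.

From now on suppose that $w<c_1\sqrt{p/H}$, and put $n_*=\lfloor c_1w\sqrt{p/H}\rfloor$. Then \eqref{eq:framen} implies $n\le n_*$. Moreover $w^2/2\le n_*\le p$, so
\begin{equation}\label{eq:nstar}
\log(eM/n_*)\le2H\qquad\text{and}\qquad n_*\le n_*\log(eM/n_*)\le2c_1^2p .
\end{equation}
If $c_1$ is small enough, (i), (ii) and \eqref{eq:nstar} show that the Gram matrix $\Gamma_J=(\ip{x_j}{x_l})_{j,l\in J}$ satisfies
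\begin{equation}\label{eq:gram}
(p/8)I\preceq\Gamma_J\preceq8pI\qquad\text{whenever }|J|=n_* .
\end{equation}

\noindent\textbf{Step 4.} Let $u_0=\Sigma^{1/2}e_1$. It is a unit vector because $\Sigma_{11}=1$, and $\ip{x_j}{u_0}=\pm1$ for all $j$. Let $\Pi$ be the orthogonal projection onto $u_0^\perp$, and define
\[
T=\mathrm{conv}\Big\{\Pi\sum_{j\in J}a_jx_j:\ |J|=n_*,\ |a|\le\frac{16\sqrt{n_*}}p\Big\}.
\]
The set $T$ is compact, convex and symmetric, and it spans $u_0^\perp$. It is therefore the unit ball of a norm $\|\cdot\|_T$ on $u_0^\perp$. Define a norm on $\R^p$ by $\mathcal R(\gamma u_0+t)=|\gamma|+\|t\|_T$ for $\gamma\in\R$ and $t\in u_0^\perp$. Then
\[
\mathcal D(\mathcal R,-u_0)=\{\gamma u_0+t:\ t\in u_0^\perp,\ \|t\|_T\le\gamma\}.
\]
Let $A$ be the intersection of this cone with $\Sp$.

Every point of $A$ has $0\le\gamma\le1$ and $t\in T$. Hence
\[
w(A)\le1+\frac{16\sqrt{n_*}}p\,\E\max_{|J|=n_*}f_J(g),\qquad\text{where } f_J(g)=\Big(\sum_{j\in J}\ip{x_j}{\Pi g}^2\Big)^{1/2}.
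\]
Each $f_J(g)$ has mean at most $\sqrt{2pn_*}$, and $f_J$ is $\sqrt{8p}$-Lipschitz by \eqref{eq:gram}. By (F5) and \eqref{eq:nstar}, for $c_1$ small enough,
\[
w(A)\le1+90\,n_*\sqrt{\frac{\log(eM/n_*)}p}\le1+90\sqrt2\,c_1w\le w .
\]

\noindent\textbf{Step 5.} Any sample of size $n\le n_*$ is contained in $\{\pm x_j:j\in J\}$ for some $J$ with $|J|=n_*$. Let $y=(\ip{x_j}{u_0})_{j\in J}$ and $a=\Gamma_J^{-1}y$. Then $v=\sum_{j\in J}a_jx_j$ is the orthogonal projection of $u_0$ onto the span of these $x_j$. Put $\eta=\ip v{u_0}=y^\top\Gamma_J^{-1}y$. Since $|y|^2=n_*$, \eqref{eq:gram} and \eqref{eq:nstar} give
\[
|a|\le8\sqrt{n_*}/p\qquad\text{and}\qquad0\le\eta\le8n_*/p\le1/2 .
\]
The vector $u_0-v=(1-\eta)u_0-\Pi v$ is non-zero and orthogonal to every row. Also $\|\Pi v\|_T\le1/2\le1-\eta$, so this vector lies in $\mathcal D(\mathcal R,-u_0)$. Hence $\Lambda_n(A)=0$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
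Apply Proposition~\ref{prop:lower} with $M=\lceil C_0pe^{\tau^2}\rceil$. For $1\le s<\tau$ we have
\[
\frac{8p}{Ms^2}\le e^{-\tau^2}\le\exp(1-s^2/C_1^2).
\]
For $s\le1$ the last expression is at least one. Thus $\PP(|\ip Xu|\wedge\tau>s)\le\exp(1-s^2/C_1^2)$ for all $s\ge0$, and (F6) gives $K_X(\tau)\le2C_1$. The law of $X$ therefore belongs to $\mathcal P_\tau$ if $L_0\ge2C_1$. Finally,
\[
\log(eM/w^2)\le C\{\tau^2+\log(2+p/w^2)\},
\]
so \eqref{eq:framen} gives the claim.
\end{proof}

\begin{proof}[Proof of the lower bounds in \eqref{eq:Mq} and \eqref{eq:Wa}]
Let $X$ be as in Proposition~\ref{prop:lower}. For $m\ge3$, integrating \eqref{eq:frametail} over $0<s\le\sqrt{2p}$ gives
\[
\E|\ip Xu|^m\le(C\sqrt m)^m+12(2p)^{m/2}/M .
\]
Hence
\begin{equation}\label{eq:framemom}
\|\ip Xu\|_m\le C\big(\sqrt m+\sqrt p\,M^{-1/m}\big),\qquad m\ge3 .
\end{equation}
Both choices of $M$ below satisfy $M\ge p^{3/2}$. The moments of order $m\in[2,3]$ are then bounded by an absolute constant.

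For \eqref{eq:Mq}, take $M=\lceil C_0p^{q/2}\rceil$. Then $\sqrt p\,M^{-1/m}\le1$ for $m\le q$. By \eqref{eq:framemom}, the law of $X$ belongs to $\mathcal M_q$ if $L_0$ is large enough. Moreover $\log(eM/w^2)\le Cq\log p$.

For \eqref{eq:Wa}, take $M=\lceil C_0p^{3/2}\exp(p^{\alpha/2}/\alpha)\rceil$. Using $e^{-x}\le1/x$,
\[
\sqrt p\,M^{-1/m}\le\sqrt p\,\big\{\exp(-p^{\alpha/2}/m)\big\}^{1/\alpha}\le m^{1/\alpha}.
\]
By \eqref{eq:framemom}, the law of $X$ belongs to $\mathcal W_\alpha$ if $L_0$ is large enough. Moreover $\log(eM/w^2)\lesssim p^{\alpha/2}$.

In both cases \eqref{eq:framen} gives the claim.
\end{proof}

\section{Additional technical results}\label{app:facts}

The following facts are standard; see \citet{Vershynin18} and \citet{BLM13}.

\begin{itemize}
\item[(F1)] (Symmetrization and contraction.) Let $X_1,\ldots,X_n$ be independent integrable random vectors, let $T\subset\R^p$ be bounded, and let $f:\R\to\R$ be $\ell$-Lipschitz. Then
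\[
\E\sup_{t\in T}\sum_i\{f(\ip{X_i}t)-\E f(\ip{X_i}t)\}\le2\ell\,\E\sup_{t\in T}\Big\langle\sum_i\varepsilon_iX_i,t\Big\rangle .
\]

\item[(F2)] (Bounded differences.) Let $U$ be a function of $n$ independent variables that changes by at most $\delta$ when one variable is changed. Then $\PP(U>\E U+x)\le\exp\{-2x^2/(n\delta^2)\}$ for $x>0$.

\item[(F3)] (\citealp[Theorem 4.6.1]{Vershynin18}.) Let $B$ be an $m\times k$ matrix of independent random signs, and let $t\ge0$. With probability at least $1-2e^{-t^2}$,
\[
\big|\,|Ba|-\sqrt m\,|a|\,\big|\le C(\sqrt k+t)|a|\qquad\text{for all }a\in\R^k.
\]

\item[(F4)] (\citealp[Theorem 8.3.23]{Vershynin18}.) Let $Q_M$ be the empirical measure of $M$ independent draws from a law $Q$ on $\R^p$. Then $\E\sup_E|Q_M(E)-Q(E)|\le C\sqrt{p/M}$, where the supremum is over all closed half-spaces $E$.

\item[(F5)] (Gaussian concentration.) If $f_1,\ldots,f_k$ are $\ell$-Lipschitz functions on $\R^p$ and $g\sim\mathcal N(0,I_p)$, then $\E\max_jf_j(g)\le\max_j\E f_j(g)+\ell\sqrt{2\log k}$.

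\item[(F6)] (Moments and tails.) For every real random variable $\xi$, we have $\|\xi\|_{\psi_2}\le C\sup_{m\ge2}\|\xi\|_m/\sqrt m$. If $\PP(|\xi|>s)\le\exp(1-s^2/K^2)$ for all $s\ge0$, then $\|\xi\|_{\psi_2}\le2K$, by integrating the tail. If $\|\xi\|_m\le Lm^{1/\alpha}$ for all $m\ge2$, then $\E\exp(|\xi|^\alpha/B)\le2$ for some $B=B(\alpha,L)$, by expanding the exponential.
\end{itemize}

\end{document}
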